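\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.}\quad}{\quad$\Box$\par\medskip}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\kk}{{\bf k}}
\newcommand{\kb}{\bar{\bf k}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Cuspidal curves that come from a tritangent conic\footnote{Mathematics
Subject Classification 14H30, 14H50, 14E20}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{cog}, Cogolludo applies the covering construction of Hirano
\cite{hirano} to a conic inscribed in a triangle. Let $n\ge3$ be odd and put
$$f(X_1,X_2,X_3)=X_1^2+X_2^2+X_3^2-2(X_1X_2+X_2X_3+X_3X_1).$$
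Up to the sign of a coordinate, his curve is
$\tilde C_n=\{f(x^n,y^n,z^n)=0\}$. It has $3n$ singular points, all of type
$A_{n-1}$. He presents the group $G_n=\pi_1(\PP^2\setminus\tilde C_n)$ and
shows that the Alexander polynomial is $\Delta_n^3$, where
$\Delta_n=(t^n+1)/(t+1)$.

We prove that, for large $n$, either invariant characterizes the construction
in every degree. Call a plane curve {\em $n$-cuspidal} if it is irreducible and
its singularities are nodes and points of type $A_{n-1}$. The latter will be
called cusps.

\begin{theorem}\label{main}
There is an integer $n_0$ such that, for every odd $n\ge n_0$ and every
$n$-cuspidal curve $C=\{F=0\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\pi_1(\PP^2\setminus C)$ maps onto $G_n$;
\item[(ii)] $\Delta_n^3$ divides the Alexander polynomial $\Delta_C$;
\item[(iii)] $F=f(\xi_1^n,\xi_2^n,\xi_3^n)$ for three forms $\xi_i$ of the same
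degree $m$, without common zeros.
\end{enumerate}
Such a curve has at least $3nm^2$ singular points. If it has exactly that many,
then $\pi_1(\PP^2\setminus C)$ has generators $\delta$ and
$\varepsilon_{i,j}$ $(i,j\in\ZZ/n\ZZ)$, and relations
\begin{gather*}
\varepsilon_{i+2,j}=\varepsilon_{i+1,j}^{-1}\varepsilon_{i,j}\varepsilon_{i+1,j},
\qquad
\varepsilon_{i,j+2}=\varepsilon_{i,j+1}^{-1}\varepsilon_{i,j}\varepsilon_{i,j+1},\\
\delta=\varepsilon_{0,0}\varepsilon_{0,1}\varepsilon_{1,1}\cdots
\varepsilon_{n-1,n-1}\varepsilon_{n-1,0},\qquad
[\delta,\varepsilon_{i,j}]=1,\qquad \delta^m=1 .
\end{gather*}
\end{theorem}

For $m=1$ this is the presentation of \cite{cog}, which we use. Some
restriction on $n$ is necessary: the sextics with nine ordinary cusps have a
modulus, and all of them have the group $G_3$.

The construction also governs curves with a smaller Alexander polynomial, if
the $\xi_i$ are allowed to be algebraic. Let
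$\phi=T^3-e_1T^2+e_2T-e_3$, where the $e_i$ are forms of degree $im$ without
common zeros, and let $\xi_1,\xi_2,\xi_3$ be its roots. Then
$F_\phi=f(\xi_1^n,\xi_2^n,\xi_3^n)$ is a form of degree $2nm$.

\begin{theorem}\label{class}
Let $n\ge n_0$ be odd, let $C=\{F=0\}$ be $n$-cuspidal, and let $r$ be the
multiplicity of $e^{\pi i/n}$ as a root of $\Delta_C$. Then $r>0$ if and only
if $2n$ divides $\deg F$ and at least one of the following holds:
\begin{enumerate}
\item[(a)] $F=Q^2-4P^n$ for two forms $P$ and $Q$;
\item[(b)] $F(x,y,1)=Q^2-4P^n$, where $P$ generates a quadratic extension of
$\CC(x,y)$ that contains $Q$;
\item[(c)] $F=F_\phi$ for some cubic $\phi$ as above.
\end{enumerate}
In case {\rm(c)}, $r$ is the number of irreducible factors of $\phi$. If
{\rm(c)} fails, then $r\le2$.
\end{theorem}

For $n$ prime one has $\Delta_C=\Delta_n^r$, so Theorem \ref{class} describes
all $n$-cuspidal curves with non-trivial Alexander polynomial.

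The closest earlier result concerns $n=3$. Cogolludo and Libgober \cite{cl}
prove that $\Delta_C\ne1$ exactly when there is a relation
$Q^2-4P^3=Fh^6$. For sextics this is Oka's conjecture, proved by Degtyarev
\cite{deg}. For other singularities, Libgober \cite{libmw} and Kloosterman
\cite{kloo} relate $\Delta_C$ to Mordell--Weil groups of isotrivial Jacobians.
In our setting a point of the Jacobian is a divisor of degree up to $(n-1)/2$.
Theorem \ref{class} replaces this bound by three and identifies the curves for
which three may be needed. The statement of \cite{cl} does not extend
unchanged: for $\phi$ irreducible, we shall see that there is no relation
$Q^2-4P^n=F_\phi h^{2n}$.

The constant $n_0$ comes from a compactness argument and is not computed. We
do not know whether $n_0=5$ will do, and we give no polynomial normal form in
case (b).

The paper is arranged as follows. Section \ref{s1} describes the curves
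$F_\phi=0$, and Section \ref{s2} turns roots of $\Delta_C$ into logarithmic
forms. From these forms we recover the conic in Section \ref{s3} and its three
tangent lines in Section \ref{s4}. The last two sections prove Theorems
\ref{class} and \ref{main}. We borrow the use of unstable bundles from Reider's
method (see \cite{laz}), the symmetric matrix from the classical theory of
contact curves (see \cite{beau}), and the idea of a field of small functions
from Nevanlinna theory.

\section{Construction of the curves $F_\phi=0$}\label{s1}

We need two properties of the construction. Throughout,
$\{i,k,l\}=\{1,2,3\}$.

\begin{enumerate}
\item[(1)] {\em Let $\phi$ be general among the cubics with three, two or one
irreducible factors. Then $F_\phi=0$ is $n$-cuspidal, without nodes, and has
respectively $3nm^2$, $(3n-1)m^2$ or $(3n-3)m^2$ cusps.}

\begin{proof}
Let $\Gamma=1$, $S_2$ or $S_3$. The coefficients of the factors of $\phi$ define
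a map $\CC^3\to\CC^3/\Gamma\cong\CC^3$. The cone $F_\phi=0$ is the pre-image of
the quotient by $\Gamma$ of the cone over $\tilde C_n$.

On the mirror $\xi_2=\xi_3$ the equation of $\tilde C_n$ is
$\xi_1^n(\xi_1^n-4\xi_2^n)$, so the intersection is transverse except at the
cusp $(0:1:1)$. There the equation is a unit times $(\xi_2-\xi_3)^2$ modulo
$\xi_1^n$. Hence the quotient surface is smooth along the images of the mirrors
of $\Gamma$, away from the origin. By Bertini's theorem, the only singularities
of $F_\phi=0$ are $m^2$ cusps for each cusp of $\tilde C_n$ off these mirrors.
They are unibranch, so the curve is irreducible.
\end{proof}

\item[(2)] {\em For non-zero algebraic functions $X_1,X_2,X_3$, put
$F=f(X_1,X_2,X_3)$ and
$$Q_i=X_k+X_l-X_i,\qquad\lambda_i=d\log(X_kX_l),\qquad
\vartheta_i=2\,dQ_i-Q_i\lambda_i .$$
Then a direct calculation gives}
\begin{gather}
F=Q_i^2-4X_kX_l=-(Q_1Q_2+Q_2Q_3+Q_3Q_1),\label{id1}\\
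Q_i\vartheta_i=dF-F\lambda_i,\quad
\vartheta_i=Q_l(\lambda_i-\lambda_k)+Q_k(\lambda_i-\lambda_l),\quad
\textstyle\sum\vartheta_i=0,\label{id2}\\
d\vartheta_i=\tfrac12\lambda_i\wedge\vartheta_i,\qquad
\vartheta_1\wedge\vartheta_2=
-F\,(\lambda_1-\lambda_2)\wedge(\lambda_1-\lambda_3).\label{id3}
\end{gather}
\end{enumerate}

\section{Forms on the cyclic multiple plane}\label{s2}

Let $C$ be $n$-cuspidal of degree $N$, with $n\ge13$. The roots of $\Delta_C$
are $N$-th roots of unity \cite{lib}, so we assume $N=2nm$. We take the line at
infinity transverse to $C$, identify forms with their affine equations, and
write $K_0=\CC(x,y)$.

Let $S$ be the minimal resolution of
$S_0=\{w^{2n}=F\}\subset\PP(1,1,1,m)$. By \cite{lib}, each primitive character
of the covering group occurs $r$ times in $H^1(S,\CC)$. Over a node of $C$ lies
a chain of rational curves. At a cusp $p$ write $F=y_p^2-4x_p^n$. The blow-up
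with weights $(2,n,1)$ in $(x_p,y_p,w)$ resolves $S_0$ there. Its exceptional
curve $\cH_p$ is a copy of
$$\cH:\quad v^2=4u^n+1,\qquad (u,v)=(x_p/w^2,\ y_p/w^n).$$
The holomorphic forms of $\cH$ have the basis $\eta_j=u^{j-1}du/v$,
$1\le j<n/2$, and $\eta_j$ has the same character as $w^{n-2j}$. Let $V_j$ be
the space of holomorphic $1$-forms on $S$ with this character.

A polynomial $1$-form $\theta$ is {\em logarithmic} if $F$ divides
$dF\wedge\theta$. The wedge product of two logarithmic forms is divisible by
$F$. A {\em decomposition of degree $e$} is a pair of non-zero algebraic
functions with $F=Q^2-4P^n$, $Q\in K_0(P)$ and $[K_0(P):K_0]=e$.

\begin{enumerate}
\item[(1)] {\em For $j$ prime to $n$, $V_j$ is a whole eigenspace of
$H^1(S,\CC)$, so $\dim V_j=r$. The set $\Sigma$ of cusps with
$V_j|_{\cH_p}\ne0$ is the same for all these $j$, and is non-empty if $r>0$.}

\begin{proof}
By the Lefschetz theorem $H^1(S_0,\CC)=0$, so $H^1(S,\CC)$ embeds in
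$\bigoplus H^1(\cH_p,\CC)$. In each summand our eigenspace is $\CC\eta_j$, of
type $(1,0)$. The restriction maps are defined over ${\bf Q}$, and primitive
characters are Galois conjugate.
\end{proof}

\item[(2)] {\em Each $\omega\in V_j$ equals $w^{-n-2j}\theta$, where
$\theta\in H^0(\PP^2,\Omega^1((n+2j)m))$ is logarithmic and
\begin{equation}\label{closed}
d\theta=\beta_j\,\frac{dF}F\wedge\theta,\qquad \beta_j=\frac12+\frac jn .
\end{equation}
If $j$ is prime to $n$, then near a singular point outside $\Sigma$ one has
$\theta=F\,dg+(1-\beta_j)g\,dF$ with $g$ holomorphic.}

\begin{proof}
The form $\theta$ is invariant, and regular off $C$. At a smooth point of $C$
with coordinates $(F,t)$, the character forces
$\omega=aw^{n-2j-1}dw+bw^{n-2j}dt$ with $a,b$ holomorphic in $(F,t)$. So
$\theta=\frac a{2n}dF+bF\,dt$. Equation (\ref{closed}) says that $d\omega=0$.
Near a point outside $\Sigma$, $\omega$ has a holomorphic primitive. It descends
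to the normal surface $S_0$ and can be taken of the form $w^{n-2j}g$.
\end{proof}

From now on we identify $\omega$ with $\theta$.

\item[(3)] {\em If a form $G$ of degree $(n+2)m-3$ vanishes at all but one
point of $\Sigma$, then it vanishes on $\Sigma$.}

\begin{proof}
The form $\Psi=G\,dx\wedge dy/w^{n+2}$ is regular on $S$ except for simple poles
along the $\cH_p$. Its residues are non-zero multiples of $G(p)\eta_1$. For
$\omega\in V_1$, Stokes' theorem gives
$\sum_p\int_{\cH_p}{\rm Res}\,\Psi\wedge\bar\omega=0$. Choose $\omega$ non-zero
on every $\cH_p$ with $p\in\Sigma$.
\end{proof}

\item[(4)] {\em Let $(P_i,Q_i)$ be a finite Galois-stable family of
decompositions, and $(u_i,v_i)=(P_i/w^2,Q_i/w^n)$. Then
$\omega_j=\sum_i u_i^{j-1}du_i/v_i$ lies in $V_j$ for all $j<n/2$.}

\begin{proof}
The sum of the points $(u_i,v_i)$ is a rational map from $S$ to the Jacobian of
$\cH$, hence a morphism.
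\end{proof}

In the notation of Section \ref{s1}(2), with $P_i^n=X_kX_l$, the term
$u_i^{j-1}du_i/v_i$ corresponds to $-\frac1nP_i^j\vartheta_i$.

\item[(5)] {\em Suppose $r>0$ and $V_j\wedge V_{j'}=0$ for two distinct indices
prime to $n$. Then $V_1\wedge V_2=0$, $r=1$, and $F$ has a decomposition of
degree one.}

\begin{proof}
By the Castelnuovo--de Franchis theorem, $V_j$ and $V_{j'}$ come from a
fibration $S\to Y$ with connected fibres, which is equivariant. The subspace
$H^1(Y)$ is defined over ${\bf Q}$, so it contains $V_1$ and $V_2$ as well.
For $p\in\Sigma$ the map $\cH_p\to Y$ is non-constant, and
$u=\eta_2/\eta_1$ is a function on $Y$. As $u$ has degree two and $Y$ is not
rational, $\cH_p\cong Y$. The equivariant map $S\to\cH$ is the decomposition.
\end{proof}
\end{enumerate}

If $F=F_\phi$, take $X_i=\xi_i^n$ and $P_i=\xi_k\xi_l$. The $\xi_i$ have no
common zero, so their ratios are algebraically independent. By (\ref{id2}),
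(\ref{id3}) and the Vandermonde determinant, $\sum P_i\vartheta_i\in V_1$ and
$\sum P_i^2\vartheta_i\in V_2$ have non-zero wedge product. The next two
sections prove a converse.

\begin{proposition}\label{triangle}
There is an $n_0$ with the following property. If $n\ge n_0$ and
$V_1\wedge V_2\ne0$, then $F=f(X_1,X_2,X_3)$ for algebraic functions $X_i$ such
that:
\begin{itemize}
\item $X_2/X_1$ and $X_3/X_1$ are algebraically independent over $\CC$;
\item every automorphism over $K_0$ permutes the $X_i$ up to a common sign;
\item $V_1$ lies in the $\CC$-span of the forms $P_i\vartheta_i$, where
$P_i^n=X_kX_l$.
\end{itemize}
If $F=F_\phi$, one can take $X_i=\xi_i^n$.
\end{proposition}

\section{The conic}\label{s3}

Suppose that the proposition fails. Take a sequence of counterexamples with
$n\to\infty$ and a non-principal ultrafilter on it. All objects are now
sequences, all statements hold for almost all terms, and $o(\cdot)$ refers to
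the ultrafilter. Note that $m=o(N)$.

Fix $\theta\in V_1$ and $\theta'\in V_2$ with
$\theta\wedge\theta'=RF\,dx\wedge dy\ne0$. The form $R$ has degree $6m-3$. Any
non-zero logarithmic form has non-zero wedge product with $\theta$ or
$\theta'$. Therefore
\begin{equation}\label{low}
\mbox{a non-zero logarithmic form has degree at least } N/2-o(N).
\end{equation}

\begin{lemma}\label{length}
Let $I$ be the ideal sheaf of a linear system of degree $e$ without fixed part,
whose general member meets $C$ in $b$ variable points. If $I$ contains $HF$ for
a non-zero form $H$, then $I$ has colength at most $e\deg H+eN-b$.
\end{lemma}

\begin{proof}
The colength of $I$ is at most the sum of those of $(I,H)$ and $(I,F)$. Bound
these by intersecting a general member with $H$ and, at the base points, with
$F$.
\end{proof}

\begin{lemma}\label{matrix}
The class of $C$ is $N^*=N^2/4+o(N^2)$. There are forms $a_0,a_1,a_2$ of degree
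$N/2+o(N)$, generating an ideal sheaf of colength $o(N^2)$, such that
$$(a_0:a_1:a_2)=(F_x^2:F_xF_y:F_y^2)\ \mbox{ on }C,\qquad
a_0a_2-a_1^2=HF\ne0 .$$
\end{lemma}

\begin{proof}
Let $s=\#\Sigma$. By Section \ref{s2}(2), $R$ lies in $(F,F_x,F_y)$ at every
singular point outside $\Sigma$. So the Milnor numbers of these points add up
to at most $N\deg R$, and Pl\"ucker's formula gives
$$N^*=N^2-ns+o(N^2),\qquad ns\le N^2 .$$
Divide the three homogeneous coefficients of $\theta$ by their common factor,
and let $e$ be the resulting degree. They define a scheme of length $e^2-e+1$,
and on $C$ they give the dual map. Lemma \ref{length} yields
$N^*\le eN-e^2+o(N^2)\le N^2/4+o(N^2)$. Hence
\begin{equation}\label{many}
ns\ge\tfrac34N^2-o(N^2).
\end{equation}

Next we find a curve of small degree through $\Sigma$. Put $c=(n+2)m$. By
Section \ref{s2}(3) and Serre's construction \cite{laz}, there is a vector
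bundle
$$0\to\mathcal O\to\mathcal F\to\mathcal I_\Sigma(c)\to0 .$$
Since $4s\le16nm^2<c^2$, it is unstable by Bogomolov's inequality. So the least
$t$ for which $\mathcal F(t-c)$ has a section satisfies $t<c/2$. This section
gives a non-zero form $D$ of degree $t$ vanishing on $\Sigma$. It has isolated
zeros, so $s-t(c-t)=c_2(\mathcal F(t-c))\ge0$. It follows that $t\le8m$ and
\begin{equation}\label{contact}
0\le tN-2s\le2t(t-2m)\le96m^2 .
\end{equation}

Call a point of $C\cap\{D=0\}$ good if it lies in $\Sigma$ and has intersection
number two. At a good point, the Morse lemma with parameter $D$ gives
coordinates $(D,y')$ with $F=y'^2-D^n\cdot({\rm unit})$. Thus
$(F_x,F_y)^2\subset(D^{n-1},F)$ there. By (\ref{contact}), the other points have
total intersection number $O(m^2)$. To lie in $(D^{n-1},F)$ at all of them is
$O(nm^2)$ linear conditions, so some non-zero form $h$ of degree
$O(\sqrt n\,m)=o(N)$ does. Then
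$$hF_x^2/D^{n-1},\qquad hF_xF_y/D^{n-1},\qquad hF_y^2/D^{n-1}$$
are regular on $C$. They extend to forms of degree $2N-(n-1)t+o(N)$, which is
at most $N/2+o(N)$ by (\ref{many}) and (\ref{contact}). Divide these forms by
their common factor to get $a_0,a_1,a_2$.

The forms
$$\Theta_1=a_0dx+a_1dy,\qquad\Theta_2=a_1dx+a_2dy$$
are logarithmic, so (\ref{low}) shows that the $a_i$ have degree $N/2+o(N)$. It
also shows that $(n-1)t\le\frac32N+o(N)$. So (\ref{many}) is an asymptotic
equality, which gives $N^*$. If $a_0a_2=a_1^2$, then $(a_0,a_1,a_2)$ would be a
multiple of some $(A^2,AB,B^2)$, and $A\,dx+B\,dy$ would violate (\ref{low}).
Finally, Lemma \ref{length} with $b=2N^*$ bounds the colength.
\end{proof}

Let $K$ be the ultrapower of $K_0$. The sequences of rational functions of
degree $o(N)$ form a subfield $\kk$, stable under $\partial_x$ and
$\partial_y$. Let $\kb\subset\bar K$ be the algebraic closures; their elements
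are sequences of algebraic functions. Put
$$\cE=\kk a_0+\kk a_1+\kk a_2,\qquad\cW=\kk\Theta_1+\kk\Theta_2 .$$
We identify a $2$-form with its coefficient. By Cramer's rule,
$V_j\subset\cW$ for each fixed $j$.

On $C$ the function $F_x/F_y$ has degree $N^*$, whereas a function algebraic
over $\kk$ has degree $o(N^2)$. So a homogeneous relation over $\kk$ among the
$a_i$ is divisible by $a_0a_2-a_1^2$. This element is non-zero, and by induction
there is no relation. We may therefore treat $a_0,a_1,a_2$ as homogeneous
coordinates of a plane over $\kb$, in which {\em $F=0$ is a smooth conic}.

Parametrize the conic by $(\mathsf x^2,\mathsf x\mathsf y,\mathsf y^2)$ and put
$\nu=\mathsf x\,dx+\mathsf y\,dy$. This identifies $\cE$ with the binary
quadratic forms, and $\cW$ with the products $\ell\nu$, where $\ell$ is a
linear form in $\mathsf x,\mathsf y$.

\begin{lemma}\label{stable}
$\cE$ is stable under $\partial_x$ and $\partial_y$.
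\end{lemma}

\begin{proof}
We first show that $B_i=F^{-1}dF\wedge\Theta_i$ lies in $\cE$. Let $j$ run over
the powers of two. If $c_1\Theta_1+c_2\Theta_2\in V_j$ is non-zero, then
(\ref{closed}) gives
$$c_1(d\Theta_1-\beta_jB_1)+c_2(d\Theta_2-\beta_jB_2)\in\cE .$$
So $B_i\in\cE$, unless all the points $((c_1:c_2),\beta_j)$ lie on a curve of
bidegree $(1,1)$ over $\kk$. Such a curve is irreducible, by Section
\ref{s2}(5). Hence $\cW$ would have a basis $\Theta',\Theta''$ such that $V_j$
contains $\mu_j\Theta(\beta_j)$, where $\Theta(\beta)=\Theta'+\beta\Theta''$ and
$\mu_j\in\kk^*$.

To exclude this, write $\Theta(\beta)=\ell(\beta)\nu$. The polynomial
$d\Theta(\beta)-\beta F^{-1}dF\wedge\Theta(\beta)$ has degree at most two in
$\beta$. At $\beta_j$ it equals
$-\ell(\beta_j)\,d\log\mu_j\wedge\nu$. There are infinitely many $\beta_j$, so
its coefficients lie in $\cE$ and it is divisible by $\ell(\beta)$. The quotient
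has degree at most one in $\beta$. Thus $d\log\mu_j$ is an affine function of
$j$, and $\mu_j$ is a constant times $\mu_1(\mu_2/\mu_1)^{j-1}$.

Put $z=\mu_2/(\mu_1w^2)$, a non-constant function on $S$. Up to constants, our
holomorphic forms are $z^j(\alpha_0+j\alpha_1)$, for rational forms with
$\alpha_0\wedge\alpha_1\ne0$. They are closed for $j=1,2,4$, so
$$dz\wedge\alpha_1=0,\qquad d\alpha_1+\frac{dz}z\wedge\alpha_0=0 .$$
Hence $\alpha_1=g\,dz/z$ for a rational function $g$, and $\alpha_0=dg$ on a
general level curve of $z$. An exact holomorphic form on a compact curve is
zero. So $\alpha_0\wedge\alpha_1=0$, a contradiction.

Now $H\,dF=B_2\Theta_1-B_1\Theta_2$, so each partial derivative
$\partial(a_0a_2-a_1^2)$ is a quadratic form in the $a_i$ over $\kk$. That is,
$$a_2(\partial a_0-b_0)-2a_1(\partial a_1-b_1)+a_0(\partial a_2-b_2)=0
\quad\mbox{with }b_i\in\cE .$$
After clearing denominators, it remains to prove the following: if
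$\sum U_ia_i=0$ for forms $U_i$ of degree at most $N/2+o(N)$, then $U_i\in\cE$.

After a constant linear change we may assume that the $a_i$ are pairwise
coprime. On the finite scheme $a_1=a_2=0$, the kernel and cokernel of
multiplication by $a_0$ have the same length, which is $o(N^2)$ by Lemma
\ref{matrix}. The kernel contains $U_0$. So $hU_0$ vanishes on this scheme for
some non-zero form $h$ of degree $o(N)$. By Max Noether's theorem,
$hU_0=h_1a_1+h_2a_2$ with $\deg h_i=o(N)$. The same applies to $U_1$ and $U_2$.
\end{proof}

\section{The three tangent lines}\label{s4}

By Lemma \ref{stable}, $\partial_x$ and $\partial_y$ act on the graded
polynomial ring $\kb[a_0,a_1,a_2]$. Call an ideal {\em differential} if it is
stable under both. The minimal primes over a differential ideal are
differential \cite{seid}. We write $\Omega=\kb\,dx+\kb\,dy$ and extend the
scalars of $\cE$ and $\cW$ to $\kb$.

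\begin{lemma}\label{nozero}
The first and second partial derivatives of $F$ have no common zero on the
conic. In particular, the ideal of a point of the conic is not differential.
\end{lemma}

\begin{proof}
Since $C$ has no triple point, the six homogeneous second derivatives of $F$
cut out on $C$ a linear system of degree $N(N-2)$ without base points. On the
conic they are binary quartics over $\kk$. If these had a common factor, the
same system would be given by forms of degree at most three in $(F_x,F_y)$,
with coefficients of degree $o(N)$. Its degree would be at most
$3N^*+o(N^2)=\frac34N^2+o(N^2)$.
\end{proof}

The $\Theta_i$ are logarithmic, so on the conic $dF=\gamma\nu$ for a binary
cubic $\gamma$. Suppose $\gamma$ vanished doubly at a point with ideal
$\mathfrak p$. Then $F_x,F_y\in(F)+\mathfrak p^2$, and the second derivatives
would lie in $\mathfrak p$, against Lemma \ref{nozero}. So $\gamma$ has three
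distinct zeros $p_1,p_2,p_3$.

Let $Q_i\in\cE$ be the equation of the chord through $p_k$ and $p_l$, scaled so
that $F=-\sum Q_kQ_l$. This fixes the $Q_i$ up to a common sign. Then
$X_i=(Q_k+Q_l)/2$ is the tangent at $p_i$, and (\ref{id1}) holds. Since $dF$
vanishes at the $p_i$, we can write $dF=-\sum Q_kQ_l\lambda_i$ with
$\lambda_i\in\Omega$. {\em We define $\lambda_i$ in this way, and $\vartheta_i$
by} (\ref{id2}). We do not yet know that they are the forms of Section
\ref{s1}.

On the conic $\vartheta_i=\ell_i\nu$, where $\ell_i$ is a non-zero linear form
vanishing at $p_i$. So any two of the $\vartheta_i$ form a basis of $\cW$, and
the coefficients of $\vartheta_i$ span $\kb Q_k+\kb Q_l$. By (\ref{id2}),
$\lambda_1-\lambda_2$ and $\lambda_1-\lambda_3$ form a basis of $\Omega$. The
map
\begin{equation}\label{kernel}
\Omega^3\to\cE,\qquad(\rho_i)\mapsto\textstyle\sum\rho_i\wedge\vartheta_i ,
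\end{equation}
is onto, and $F^{-1}dF\wedge\vartheta_i=\lambda_i\wedge\vartheta_i$. By
dimension, its kernel is spanned by $(\lambda_1,\lambda_2,\lambda_3)$ and the
triples $(\sigma,\sigma,\sigma)$.

\begin{lemma}\label{one}
If $d\lambda_i=0$, then $d\vartheta_i=\gamma_i\wedge\vartheta_i$ for a closed
form $\gamma_i\in\Omega$. Moreover there is $t_i\in\kb^*$ such that
$Y_i=t_iQ_i^2-F$ satisfies $dY_i=Y_i\lambda_i$.
\end{lemma}

\begin{proof}
We drop the index $i$. Differentiating $Q\vartheta=dF-F\lambda$ gives
$$dQ\wedge\vartheta+Q\,d\vartheta=Q\,\lambda\wedge\vartheta .$$
The coefficients of $\vartheta$ form a basis of $\cE/\kb Q$. Hence
$dQ=Q\kappa+\epsilon\vartheta$ with $\kappa\in\Omega$ and $\epsilon\in\kb$, and
then $d\vartheta=(\lambda-\kappa)\wedge\vartheta$. If $\epsilon=0$, the ideal
$(Q,F)$ is differential, and so is the ideal of $p_k$. This contradicts Lemma
\ref{nozero}. So $\epsilon\ne0$, and
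$$0=d(dQ)=Q\,d\kappa+\big(d\epsilon+\epsilon(\lambda-2\kappa)\big)\wedge\vartheta$$
gives $d\kappa=0$ and $d\log\epsilon=2\kappa-\lambda$. Take
$t_i=1/(2\epsilon)$.
\end{proof}

\begin{lemma}\label{two}
At least two of the $\lambda_i$ are closed.
\end{lemma}

\begin{proof}
Let $\Lambda={\rm diag}(\lambda_i)$ and ${\bf 1}=(1,1,1)^t$. Write
$d\vartheta_k=\sum_i\Gamma_{ik}\wedge\vartheta_i$ with $\Gamma_{ik}\in\Omega$
and $\Gamma{\bf 1}=0$. Put $\nabla_0=d-\beta\Lambda+\Gamma$.

Equation (\ref{closed}) for $\sum c_i\vartheta_i\in V_j$ says that $\nabla_0c$,
at $\beta=\beta_j$, lies in the kernel of (\ref{kernel}). Adding $g{\bf 1}$ to
$c$ does not change the form, and adds $dg\,{\bf 1}-\beta g\Lambda{\bf 1}$ to
$\nabla_0c$. So we can arrange that $\nabla_0c=\sigma{\bf 1}$. Applying
$\nabla_0$ again gives
$$\nabla_0^2c=d\sigma\,{\bf 1}+\beta\,\sigma\wedge\Lambda{\bf 1}.$$
The curvature $\nabla_0^2$ has degree at most one in $\beta$. Taking differences
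of rows expresses $\sigma$ as a linear function of $\beta^{-1}\nabla_0^2c$.
Therefore $c$ is a horizontal section, at $\beta=\beta_j$, of a connection
$$\nabla=d-\beta\Lambda+A_0+\beta^{-1}A_1,$$
where $A_0$ and $A_1$ do not depend on $j$.

Now treat $\beta$ as an indeterminate constant. Let
$\cS\subset\kb(\beta)^3$ be the largest $\nabla$-stable subspace killed by the
curvature of $\nabla$. It is defined by finitely many linear equations, obtained
by differentiating the equation $\nabla^2c=0$. A horizontal section at
$\beta_j$ satisfies their specializations, and their rank drops for only
finitely many $j$. In particular $\cS\ne0$.

Let $\cS_\infty\subset\kb^3$ be the limit of $\cS$ at $\beta=\infty$. It is
stable under the limit $-\Lambda$ of $\beta^{-1}\nabla$. The $\lambda_i$ are
distinct, so $\cS_\infty$ is spanned by the coordinate vectors with indices in
some set $J$. In a basis of $\cS$ lifting these vectors, $\nabla$ has matrix
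$-\beta\Lambda_J+A'+O(\beta^{-1})$. The diagonal of the coefficient of $\beta$
in its curvature is $-d\Lambda_J$. So $d\lambda_i=0$ for all $i\in J$.

Suppose that $\lambda_1$ is the only closed one. Then $\dim\cS=1$. By Lemma
\ref{one} we could have chosen $(\gamma_1,0,0)^t$ as the first column of
$\Gamma$. The first coordinate line is then stable and flat for $\nabla_0$. So
$\sigma$ vanishes on it, and it is $\cS$. Thus $V_j\subset\kb\vartheta_1$ for
all but finitely many powers of two, which contradicts Section \ref{s2}(5).
\end{proof}

We can now finish the proof of Proposition \ref{triangle}. Say $\lambda_1$ and
$\lambda_2$ are closed. The ideal $(Y_1,Y_2)$ is differential and vanishes at
$p_3$. By Lemma \ref{nozero}, $p_3$ is not an isolated zero, so $Y_1$ and $Y_2$
have a common factor. They are not proportional, as one sees on the conic. So
both are degenerate. Since $Y_i=(t_i-1)Q_i^2+4X_kX_l$, this forces
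$Y_1=4X_2X_3$ and $Y_2=4X_1X_3$.

Hence each ideal $(X_i)$ is differential, that is, $d\log X_i\in\Omega$.
Reducing $dF$ modulo $Q_i$ gives $\lambda_i=d\log(X_kX_l)$. So we are in the
situation of Section \ref{s1}(2), and (\ref{id3}) holds.

For $\sum c_i\vartheta_i\in V_1$, equation (\ref{closed}) now reads
$$\textstyle\sum\big(dc_i-\frac1nc_i\lambda_i\big)\wedge\vartheta_i=0 .$$
As before we may arrange that $dc_i-\frac1nc_i\lambda_i=\sigma$ for all $i$.
Then $d\sigma=\frac1n\lambda_i\wedge\sigma$ for all $i$, so $\sigma=0$. Thus
$c_i$ is a constant multiple of $P_i$.

Automorphisms over $K$ permute the $p_i$, hence the $X_i$ up to a common sign.
In terms of the elementary symmetric functions $s_i$ of the $X_i$, this says
that $s_2,s_1^2,s_1s_3,s_3^2\in K$. So all three conclusions of the proposition
hold for almost all terms of our sequence.

Finally, suppose $F=F_\phi$. Then $\xi_i\in\kb$. The forms $\vartheta_i$
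attached to $X_i=\xi_i^n$ span $\cW$, because $\sum P_i\vartheta_i$ and
$\sum P_i^2\vartheta_i$ do. So the description of the kernel of (\ref{kernel})
and the last calculation apply to these $X_i$. This contradicts the choice of
the sequence and proves the proposition.\quad$\Box$

\section{Alexander polynomial of $C$ for $n$ large}\label{s5}

We return to a single curve, with $n\ge n_0\ge13$. The remaining task is to
show that our algebraic functions have no poles.

Consider a Galois-stable family of at most three decompositions. The maps
$(u_i,v_i)$ to $\cH$ are morphisms on any smooth surface over $S$ on which they
are single-valued. Let $E$ be an irreducible curve on such a surface, lying over
a point $p\in\PP^2$. We say that the index $i$ {\em cancels} on $E$ if
$(u_k,v_k)=(u_i,-v_i)$ on $E$ for some $k$.

\begin{lemma}\label{exc}
Suppose that $u_i$ is non-constant on $E$ and $i$ does not cancel. Then $p$ is a
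cusp, $E$ dominates $\cH_p$, and $(u_i,v_i)=(\zeta u,\pm v)$ on $E$, with
$\zeta^n=1$.
\end{lemma}

\begin{proof}
Restrict the forms $\omega_1,\dots,\omega_6$ of Section \ref{s2}(4) to $E$, and
collect the terms with the same $u_k$. The term of $u_i$ survives, so by the
Vandermonde determinant the restrictions are not all zero. Hence $p$ is a cusp,
$E$ dominates $\cH_p$, and $\omega_j|_E=b_j\eta_j$ with $b_j\in\CC$.

At a general point of $E$ this reads $b_j=\sum_k g_k(u_k/u)^{j-1}$, where $g_i$
is a positive integer times $(du_i/v_i)/(du/v)$. Six numbers have at most one
such representation with at most three distinct nodes and non-zero weights. So
$u_i/u$ and $g_i$ are constant, and then so is $v_i/v$. The equation of $\cH$
gives the values of the constants.
\end{proof}

\begin{lemma}\label{pole}
Suppose that a branch of $(P_i,Q_i)$ near $p$ equals $(A/h^2,B/h^n)$, where
$A,B,h$ are holomorphic, and $A,B$ are coprime and vanish at $p$. Suppose that,
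on this branch, $i$ does not cancel on any curve over $p$ on which $u_i$ is
non-constant. Then $h(p)\ne0$.
\end{lemma}

\begin{proof}
Resolve the local pencil $B^2/A^n=4+u_i^{-n}$. By Lemma \ref{exc}, $p$ is a
cusp, the only dicritical divisor is the quotient $E_p$ of $\cH_p$ by the
covering group, and the pencil has degree one on $E_p$. So the general member
meets the exceptional set once, transversely, at a general point of $E_p$. It
therefore has order $2n$ along $E_p$. All members have the same order along a
dicritical divisor. One of them is $Fh^{2n}$, and $F$ already has order $2n$.
\end{proof}

It follows that {\em a decomposition of degree one is polynomial}. Indeed, it
can be written as $(A/h^2,B/h^n)$ with pairwise coprime forms, since $F$ is
reduced. If $h$ were not constant, a common zero of $A$ and $h$ would contradict
Lemma \ref{pole}.

\begin{lemma}\label{cubic}
Let $F=f(\xi_1^n,\xi_2^n,\xi_3^n)$, where the $\xi_i$ are algebraic functions
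with independent ratios, permuted by the automorphisms over $K_0$. Then they
are the roots of a cubic $\phi$ as in the Introduction.
\end{lemma}

\begin{proof}
Put $X_i=\xi_i^n$ and $P_i=\xi_k\xi_l$. Let $Z\to\PP^2$ be the normalization in
$K_0(\xi_1,\xi_2,\xi_3)$, a Galois covering of degree at most six. We claim that
$\psi=(\xi_1:\xi_2:\xi_3)$ is a morphism on $Z$. Otherwise some exceptional
curve $E$ over $Z$ has a curve as image. This $E$ covers a rational exceptional
divisor over $\PP^2$, with degree at most six. There are three cases.

\begin{itemize}
\item $\psi(E)=\tilde C_n$. Squaring the coordinates maps the Fermat curve of
degree $n$ birationally onto $\tilde C_n$. So $\tilde C_n$ has gonality
$n-1>6$, a contradiction.

\item $\psi(E)$ is a coordinate line, say $\xi_1=0$. Then $u_2=u_3=0$ and
$u_1$ is non-constant. By Lemma \ref{exc}, $v_1^2$ has degree at most six on
$E$. But $v_1^2=(\xi_2^n+\xi_3^n)^2/(\xi_2^n-\xi_3^n)^2$ has degree $2n$ on the
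line.

\item $\psi(E)$ is any other curve. Above $E$, the $v_i$ are finite and not all
constant, and $v_k+v_l=2\xi_i^n/w^n\ne0$. So no index cancels, and by Lemma
\ref{exc} the non-constant $v_i$ are all equal. Then $v_1v_2+v_2v_3+v_3v_1$ is
non-constant, whereas it is $-1$ by (\ref{id1}).
\end{itemize}

This proves the claim. The bundle $\psi^*\mathcal O(1)$ is Galois invariant, so
a power of it comes from $\PP^2$. Hence it is ample and $\psi$ is finite.

Regard the $\xi_i$ as rational sections of $\mathcal O(m)$ on $Z$, and suppose
one of them has a pole along a curve. Since $F$ has no pole, $\psi$ maps this
curve onto $\tilde C_n$. Choose a point $q$ on it over the cusp $(0:1:\zeta)$,
where $\zeta=e^{2\pi i/n}$. This cusp has trivial stabilizer in $S_3$, so
$Z\to\PP^2$ is unramified at $q$.

Near $q$ write $\xi_i=g_i/h$, where the $g_i$ are holomorphic and do not all
vanish. The function $h$ is holomorphic because $F$ is reduced, and $h(q)=0$.
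The germs $A=g_1g_2$ and $B=g_1^n+g_2^n-g_3^n$ vanish at $q$, and are coprime
because $\psi$ is finite. The index $3$ does not cancel, since
$u_2/u_3=\zeta$ and $u_3/u_1=0$ at $q$. This contradicts Lemma \ref{pole}.

So the elementary symmetric functions $e_i$ of the $\xi_i$ are forms of degree
$im$. A common zero would be a point of $C$ of multiplicity at least $2n/3$.
\end{proof}

We now prove Theorem \ref{class}. In case (a), the form $\omega_1$ of Section
\ref{s2}(4) is non-zero. In case (b), $u_1$ and $u_2$ are distinct and
non-constant, so $\omega_1$ and $\omega_2$ are not both zero. In case (c) we
saw that $V_1\wedge V_2\ne0$. So $r>0$ in each case.

Conversely, let $r>0$. If $V_1\wedge V_2=0$, then $r=1$ and (a) holds, by
Section \ref{s2}(5) and the remark after Lemma \ref{pole}. Otherwise we apply
Proposition \ref{triangle}.

The ratios of the $P_i$ are non-constant, so the forms $P_i\vartheta_i$ are
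linearly independent over $\CC$. Automorphisms over $K_0$ permute the lines
that they span. Let $I$ be the set of indices that occur in some element of
$V_1$. It is Galois-stable, and $r$ is at most the number of its orbits.

An automorphism fixing $i\in I$ must fix $P_i\vartheta_i$. It multiplies $P_i$
by an $n$-th root of unity, and $Q_i$ and $\vartheta_i$ by a sign. As $n$ is
odd, it fixes both $P_i$ and $Q_i$. So $(P_i,Q_i)$ is a decomposition whose
degree is the size of the orbit of $i$. By Section \ref{s2}(4), $r$ equals the
number of orbits in $I$.

If $\#I\le2$, then $r\le2$ and (a) or (b) holds. Let $\#I=3$. Every
automorphism, or else its cube, fixes an index, so the common sign in
Proposition \ref{triangle} is always $+$. Choose the roots $P_i$ so that they
are permuted as well, and put
$$\xi_i=X_i\,\big(P_i/(P_kP_l)\big)^{(n-1)/2}.$$
Since $(P_kP_l/P_i)^n=X_i^2$, we have $\xi_i^n=X_i$. Lemma \ref{cubic} gives
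(c).

For any $\phi$ with $F=F_\phi$ we can take $X_i=\xi_i^n$. Then
$I=\{1,2,3\}$, and its orbits correspond to the irreducible factors of $\phi$.
This proves Theorem \ref{class}.\quad$\Box$

\medskip
If $\phi$ is irreducible, then $r=1$ and $V_1\wedge V_2\ne0$. A relation
$Q^2-4P^n=F_\phi h^{2n}$ would give generators $\omega_1,\omega_2$ of
$V_1,V_2$ with $\omega_1\wedge\omega_2=0$. So there is no such relation, as
stated in the Introduction. Such curves exist for every $m$, by Section
\ref{s1}(1).

\section{Fundamental group of $\PP^2\setminus C$}\label{s6}

The multiplicity of a non-trivial root of unity in $\Delta_C$ is the dimension
of $H^1$ of the fundamental group with coefficients in a character of the same
order \cite{lib}. A surjection of groups preserves the order of characters and
is injective on $H^1$. Since $\Delta_{\tilde C_n}=\Delta_n^3$ by \cite{cog},
condition (i) of Theorem \ref{main} implies (ii). By Theorem \ref{class}, (ii)
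implies that $F=F_\phi$ where $\phi$ has three factors. This is (iii).

Assume (iii), and let $\psi=(\xi_1:\xi_2:\xi_3)$, a finite map of degree $m^2$.
The image of $\pi_1(\PP^2\setminus C)$ in $G_n$ defines a finite covering of
$\PP^2\setminus\tilde C_n$ through which $\psi$ factors. Since $F$ is reduced,
$\psi$ is unramified along $C$. So this covering is unramified along
$\tilde C_n$, and hence trivial. This proves (i).

At a point over a cusp of $\tilde C_n$ we have $F=B^2-4A^n$, where $A,B$ are the
local components of $\psi$. The point is double, so $B$ is a coordinate. If $A$
has order $e$ on $B=0$, the point has type $A_{ne-1}$, so $e=1$. Thus $\psi$ is
unramified there, and $C$ has $3nm^2$ cusps over those of $\tilde C_n$.

Suppose that $C$ has no other singular point, that is, $\psi$ is transverse to
$\tilde C_n$. The transverse triples of forms of degree $m$ make up a connected
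Zariski open set. Their curves form an equisingular family, so the complements
are homeomorphic. We may therefore take for $\psi$ the abelian covering with
group $(\ZZ/m\ZZ)^2$ branched along three general lines.

Let $\hat G$ be the fundamental group of the complement in $\CC^3$ of the cone
over $\tilde C_n$. Let $\delta\in\hat G$ be the central element given by scalar
multiplication. It has linking number $2n$ with the cone, and
$\hat G/\langle\delta\rangle=G_n$. Removing the three general planes changes
$\hat G$ into $\hat G\times\ZZ^3$, by the product theorem of Oka and Sakamoto
\cite{os}. The covering of $\CC^3$ corresponds to $\hat G\times(m\ZZ)^3$, and
putting back the planes kills the second factor. Since $\psi$ is homogeneous of
degree $m$,
$$\pi_1(\PP^2\setminus C)=\hat G/\langle\delta^m\rangle
\cong G_n\times_{\ZZ/2n\ZZ}\ZZ/2nm\ZZ .$$

Consider now the group presented in Theorem \ref{main}. Its quotient by
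$\delta$ is $G_n$, with the $\varepsilon_{i,j}$ as meridians
\cite[Theorem 1]{cog}. Sending every $\varepsilon_{i,j}$ to $1\in\ZZ/2nm\ZZ$
respects the relations and sends $\delta$ to an element of order $m$. So this
group is the same fibre product, and Theorem \ref{main} is proved.\quad$\Box$

\begin{thebibliography}{11}

\bibitem{beau}
A. Beauville, `Determinantal hypersurfaces',
{\em Michigan Math. J.} 48 (2000) 39--64.

\bibitem{cog}
J. I. Cogolludo, `Fundamental group for some cuspidal curves',
{\em Bull. London Math. Soc.} 31 (1999) 136--142; arXiv math/9809041.

\bibitem{cl}
J. I. Cogolludo-Agust\'{\i}n and A. Libgober, `Mordell--Weil groups of elliptic
threefolds and the Alexander module of plane curves',
{\em J. Reine Angew. Math.} 697 (2014) 15--55.

\bibitem{deg}
A. Degtyarev, `Oka's conjecture on irreducible plane sextics',
{\em J. London Math. Soc.} 78 (2008) 329--351.

\bibitem{hirano}
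A. Hirano, `Construction of plane curves with cusps',
{\em Saitama Math. J.} 10 (1992) 21--24.

\bibitem{kloo}
R. Kloosterman, `Mordell--Weil lattices and toric decompositions of plane
curves', {\em Math. Ann.} 367 (2017) 755--783.

\bibitem{laz}
R. Lazarsfeld, `Lectures on linear series',
{\em Complex algebraic geometry}, IAS/Park City Math. Ser. 3
(Amer. Math. Soc., 1997) 161--219.

\bibitem{lib}
A. Libgober, `Alexander polynomial of plane algebraic curves and cyclic
multiple planes', {\em Duke Math. J.} 49 (1982) 833--851.

\bibitem{libmw}
A. Libgober, `On Mordell--Weil groups of isotrivial abelian varieties over
function fields', {\em Math. Ann.} 357 (2013) 605--629.

\bibitem{os}
M. Oka and K. Sakamoto, `Product theorem of the fundamental group of a
reducible curve', {\em J. Math. Soc. Japan} 30 (1978) 599--602.

\bibitem{seid}
A. Seidenberg, `Differential ideals in rings of finitely generated type',
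{\em Amer. J. Math.} 89 (1967) 22--42.

\end{thebibliography}
\end{document}
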